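\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{thm1}{Theorem}

\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\red}{\operatorname{red}}

\begin{document}

\title{Free $\Q$--groups are Linear at Every Stage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the group obtained from a countable free group by adjoining all
roots of all of its elements, $h$ times in succession, embeds in
$\mathrm{U}(2^{h+1})$. This is a partial answer to the question of whether
free $\Q$--groups are linear, which remains open. We also prove that the same
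operation, applied to a torsion-free Anosov group, only produces linear groups.
\end{abstract}

\section{Introduction}

Let $F$ be a countable nonabelian free group. A \textit{$\Q$--group} is a group
in which every element has exactly one $n$th root for every $n \geq 1$, and $F$
is contained in the \textit{free $\Q$--group} $F^{\Q}$ on the same basis. Put
$F_0=F$, and let $F_{h+1}$ be the subgroup of $F^{\Q}$ generated by all roots of
all elements of $F_h$; call $F_h$ the \textit{$h$th stage} of $F^{\Q}$. Its
elements are those that can be written with radicals nested at most $h$ deep,
so that $(a^{1/2}b^{2/3})^{1/5}$ lies in $F_2$ when $a,b \in F$. The union of
the stages is $F^{\Q}$. Our main result is
\begin{thm}\label{main}
For every $h \geq 0$, the group $F_h$ has a faithful complex representation of
degree $2^{h+1}$.
\end{thm}
\noindent This is a partial answer to a question of I. Kapovich, who asked
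whether $F^{\Q}$ is linear; see \cite{bms}, Problem 13.39 of \cite{kourovka},
and section 6 of \cite{jaikin}. Our degrees tend to infinity with $h$, and we do
not settle that question.

Free $\Q$--groups were constructed by G. Baumslag \cite{baumslag} as unions of
amalgamated products, and Myasnikov and Remeslennikov \cite{mr} extended the
construction to other groups and other rings of exponents. In \cite{jaikin},
Jaikin-Zapirain proves that $F^{\Q}$ is residually torsion-free nilpotent. Each
finitely generated subgroup of $F^{\Q}$ lies in a hyperbolic group with a
quasiconvex hierarchy, and so is linear by work of Wise \cite{wise}. That
argument passes to subgroups of finite index and gives no uniform bound on the
degree. It does not apply to $F_1$, which is infinitely generated and has no
proper subgroup of finite index, and as far as we know the linearity of $F_1$
is already new. The degree in Theorem \ref{main} is independent of the number of
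roots, of their orders, and of the words under the radicals.

We prove Theorem \ref{main} by induction, carrying along a transversality
property that is stronger than faithfulness. Call a group $\Gamma$
\textit{admissible} if the centralizer of each nontrivial element is malnormal
and isomorphic to $\Z$ or $\Q$. We refer to these subgroups simply as the
\textit{centralizers} of $\Gamma$; distinct centralizers meet trivially. Choose
a set $\mathcal{C}$ of representatives for their conjugacy classes, and write
$\overline{C}=C \otimes \Q$. Let $\Gamma^+$ be the group obtained by
amalgamating $\overline{C}$ with $\Gamma$ along $C$, for all
$C \in \mathcal{C}$ at once.

A faithful representation $\rho \co \Gamma \to \GL(V)$ of degree $2m>0$ is
\textit{polarized} if each cyclic centralizer $C$ has been assigned a
decomposition $V=V_C^+ \oplus V_C^-$ into subspaces of dimension $m$, in such a
way that
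\begin{enumerate}
\item[(P1)] $\rho(g)V_C^{\pm}=V_{gCg^{-1}}^{\pm}$ for all $g \in \Gamma$, and
\item[(P2)] $V_C^+ \cap V_D^+ = V_C^- \cap V_D^- = 0$ whenever $C \neq D$.
\end{enumerate}
The inductive step is
\begin{thm}\label{tool}
If $\Gamma$ is admissible, then so is $\Gamma^+$. If $\rho$ is a polarized
representation of $\Gamma$ over an algebraically closed field $K$ of
characteristic zero, then $\rho \oplus \rho$ extends to a polarized
representation of $\Gamma^+$ over $K((t^{-1}))$.
\end{thm}

A matrix with distinct eigenvalues has only finitely many $n$th roots. Doubling
the representation makes the roots of every element move in families, and we
use a single transcendental parameter $t$ for all of them. Faithfulness then
comes from the leading coefficient method of Shalen (Proposition 1.3 of
\cite{shalen}). As in Lemma 2 of DeBlois and Kent \cite{dk}, the parameter
enters through conjugation by unipotent matrices; a block matrix form of
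Shalen's method appears in work of Douba and Tsouvalas \cite{dt}. The new
polarization is given by the dominant eigenspaces at $t=\infty$.

After proving the two theorems, we give an example showing that the degree
cannot be kept equal to two. Section 4 makes the representations unitary, and
section 5 treats groups other than $F$.

\section{Proof of Theorem \ref{tool}}

\begin{proof}
Let $T$ be the Bass--Serre tree of $\Gamma^+$, see \cite{serre}. Its vertices
are the cosets $\gamma\Gamma$ and $\gamma\overline{C}$, where
$\gamma \in \Gamma^+$ and $C \in \mathcal{C}$, and these two are joined by the
edge $\gamma C$. Let $o$ be the vertex $\Gamma$, and call the vertices outside
the orbit of $o$ \textit{abelian}.

Since centralizers are malnormal, the rule $g\overline{C} \mapsto gCg^{-1}$ is a
bijection from the neighbors of $o$ to the centralizers of $\Gamma$. For any
centralizer $D$ of $\Gamma$, write $v_D$ for the corresponding neighbor and
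$\overline{D}$ for its stabilizer in $\Gamma^+$. The edge from $o$ to $v_D$ has
stabilizer $D$, and the other neighbors of $v_D$ are the vertices $co$ with
$c \in \overline{D}-D$. If $D \cong \Q$, then $v_D$ has valence one, and so it is
not an interior vertex of any geodesic.

\begin{lem}\label{centralizers}
The group $\Gamma^+$ is admissible. Each of its cyclic centralizers is generated
by a hyperbolic isometry of $T$, and is the full stabilizer of either end of the
axis of that isometry.
\end{lem}

\begin{proof}
The stabilizers of distinct edges at $o$ meet trivially. A path between two
abelian vertices crosses a translate of $o$, and so a nontrivial element fixes
at most one abelian vertex. In particular it fixes no ray pointwise.

Let $w \neq 1$ be elliptic. Every element of $\Gamma$ lies in a centralizer, so
$w$ fixes an abelian vertex $v$. By uniqueness of $v$, any element conjugating
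$w$ into the stabilizer of $v$ fixes $v$. This stabilizer is a copy of $\Q$, and
it follows that it is the centralizer of $w$ and is malnormal. It also follows
that $\Gamma^+$ is torsion-free.

Let $w$ be hyperbolic, and let $E$ be the stabilizer of one end of its axis.
Signed translation length toward this end is a homomorphism $E \to \Z$, and it is
injective, as an element of its kernel fixes a ray. So $E$ is infinite cyclic.
It contains the centralizer of $w$, and hence equals it. An element $\gamma$
that conjugates a nontrivial element of $E$ into $E$ preserves the axis. If it
exchanged the two ends, then $\gamma^2$ would fix the axis pointwise and
$\gamma$ would have order two. So $\gamma \in E$.
\end{proof}

We now construct the representation. Let $V$ be the space of $\rho$, with
$\dim V=2m$, and put $W=V \otimes K^2=V \oplus V$. For each cyclic centralizer
$C$ of $\Gamma$, let
\[ U_C = \{ (v,v') \in W \ |\ v \in V_C^+,\ v' \in V_C^- \}. \]
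By (P1) these subspaces are permuted equivariantly by $\rho\oplus\rho$, and by
(P2),
\begin{equation}\label{transverse}
 W=U_C \oplus U_D \quad \mbox{whenever}\ C \neq D.
\end{equation}

Fix a cyclic $C \in \mathcal{C}$, and let $P^+$ and $P^-$ be the projections
associated to the decomposition $V=V_C^+ \oplus V_C^-$. They commute with
$\rho(C)$, by (P1). Choose a homomorphism
\[ r \co \overline{C} \to \GL(V) \]
that extends $\rho|_C$ and whose image commutes with $P^{\pm}$. This is possible
because $\rho(C)$ generates a finite dimensional commutative $K$--algebra, whose
group of units is divisible. As $\overline{C}/C \cong \Q/\Z$, we may also choose
a homomorphism
\[ z \co \overline{C} \to K^{\times} \]
with kernel exactly $C$.

The formulas
\[ A(\zeta)=\begin{pmatrix} \zeta & t(\zeta-1) \\ 0 & 1 \end{pmatrix}
   \ \ \mbox{and}\ \
   B(\zeta)=\begin{pmatrix} 1 & 0 \\ t(\zeta-1) & \zeta \end{pmatrix} \]
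define homomorphisms $K^{\times} \to \GL_2(K[t])$, each conjugate to a diagonal
one by a unipotent matrix. Therefore
\begin{equation}\label{definition}
 \phi(c)= r(c)P^+ \otimes A(z(c)) \ +\ r(c)P^- \otimes B(z(c))
\end{equation}
is a representation of $\overline{C}$ on $W \otimes K[t]$. For $c \in C$ we have
$z(c)=1$, and so $\phi(c)=\rho(c) \otimes I$. Doing this for every cyclic
$C \in \mathcal{C}$, and setting $\phi(g)=\rho(g) \otimes I$ for
$g \in \Gamma$, we obtain a homomorphism
\[ \phi \co \Gamma^+ \to \GL(W \otimes K[t]). \]

The matrix (\ref{definition}) has degree at most one in $t$, and its
$t$--coefficient is the map
\[ (v,v') \ \mapsto\ (z(c)-1)\,\big( r(c)P^+v',\ r(c)P^-v \big). \]
If $c \notin C$, the kernel and the image of this map are both $U_C$.
Conjugating by elements of $\Gamma$, we see that the following holds for every
cyclic centralizer $C$ of $\Gamma$, whether or not it belongs to $\mathcal{C}$.
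\begin{enumerate}
\item[$(*)$] If $c \in \overline{C}-C$, then $\phi(c)$ has degree one in $t$, and
its leading coefficient $N_c$ has kernel and image equal to $U_C$.
\end{enumerate}

\begin{lem}\label{leading}
Let $\gamma \in \Gamma^+-\Gamma$. Suppose that the geodesic from $o$ to
$\gamma o$ has length $2l$, that its second vertex is $v_C$, and that its second
to last vertex is $\gamma v_D$. Then $\phi(\gamma)$ has degree $l$ in $t$, and
its leading coefficient has image $U_C$ and kernel $U_D$.
\end{lem}

\begin{proof}
Both $C$ and $D$ are cyclic, since $v_C$ and $\gamma v_D$ are interior vertices.
The third vertex of the geodesic is $co$ for some $c \in \overline{C}-C$. Write
$\gamma=c\gamma'$.

If $l=1$, then $\gamma' \in \Gamma$. We have $\gamma v_D=v_C$, and $c$ fixes
$v_C$, so $\gamma' D \gamma'^{-1}=C$. The leading coefficient
$N_c\,\phi(\gamma')$ has image $U_C$ and kernel $\phi(\gamma')^{-1}U_C=U_D$.

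If $l>1$, translating the geodesic by $c^{-1}$ gives a geodesic
\[ c^{-1}o,\ v_C,\ o,\ v_{C'},\ \ldots,\ \gamma' v_D,\ \gamma' o, \]
in which $C' \neq C$. By induction, $\phi(\gamma')$ has degree $l-1$, with a
leading coefficient $M'$ whose image is $U_{C'}$ and whose kernel is $U_D$. By
$(*)$ and (\ref{transverse}), $N_c$ carries $U_{C'}$ isomorphically onto $U_C$.
So $N_cM'$, the coefficient of $t^l$ in $\phi(\gamma)$, has image $U_C$ and kernel
$U_D$.
\end{proof}

Since $\rho$ is faithful, Lemma \ref{leading} shows that $\phi$ is faithful. It
remains to polarize it.

Let $L=K((t^{-1}))$, with an absolute value that is trivial on $K$ and has
$|t|>1$. Its valuation ring is $\mathcal{O}=K[[t^{-1}]]$. Let
$\Lambda=W \otimes \mathcal{O}$. Given an $L$--subspace $X$ of $W \otimes L$, let
$\red X$ be the image of $X \cap \Lambda$ in $\Lambda/t^{-1}\Lambda=W$. Since
$X \cap \Lambda$ is a direct summand of $\Lambda$, we have
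$\dim_K \red X=\dim_L X$. In particular,
\begin{equation}\label{reduction}
 \red X \cap \red Y=0 \quad \mbox{implies} \quad X \cap Y=0.
\end{equation}

For a hyperbolic element $w \in \Gamma^+$, let $X_w$ be the sum of the
generalized eigenspaces of $\phi(w)$ for its eigenvalues of greatest absolute
value. The absolute value extends uniquely to an algebraic closure of $L$, so
$X_w$ is defined over $L$. Note that
$X_{\gamma w \gamma^{-1}}=\phi(\gamma)X_w$.

\begin{lem}\label{attracting}
Let $w$ be hyperbolic with translation length $2l$, and let $v_C$ be the second
vertex of the ray from $o$ to the attracting end of $w$. Then $X_w$ has dimension
$2m$, the eigenvalues of $\phi(w)$ on $X_w$ have absolute value $|t|^l$, and
$\red X_w=U_C$.
\end{lem}

\begin{proof}
Suppose first that $o$ lies on the axis of $w$. The neighbors of $o$ on the axis
are $v_C$ and some $v_D$ with $D \neq C$, and the second to last vertex between
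$o$ and $wo$ is $wv_D$. By Lemma \ref{leading}, the operator $S=t^{-l}\phi(w)$
maps $\Lambda$ into itself, and its reduction $M$ has image $U_C$ and kernel
$U_D$. By (\ref{transverse}), $M$ is invertible on $U_C$. Its characteristic
polynomial is therefore $x^{2m}q(x)$, where $q(0) \neq 0$ and $\ker q(M)=U_C$.

By Hensel's lemma, the characteristic polynomial of $S$ is a product $p_0p_1$ of
monic polynomials in $\mathcal{O}[x]$ reducing to $x^{2m}$ and $q$,
respectively. The roots of $p_1$ have absolute value one, and those of $p_0$ have
absolute value less than one. So $X_w=\ker p_1(S)$, which gives the first two
assertions. The reduction of this kernel lies in $\ker q(M)=U_C$, and the two
have the same dimension.

In general, the ray from $o$ to the attracting end eventually runs along the
axis. Choose a vertex $\gamma o \neq o$ on this part of the ray, and let
$\gamma v_D$ and $\gamma v_E$ be the vertices of the ray just before and just
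after it. The axis of $w_0=\gamma^{-1}w\gamma$ passes through $o$. The first
two assertions therefore hold for $w_0$, and hence for $w$, and we have
$\red X_{w_0}=U_E$. Let $k$ be the degree of $\phi(\gamma)$, and $M$ its leading
coefficient. The operator $t^{-k}\phi(\gamma)$ carries $X_{w_0} \cap \Lambda$ into
$X_w \cap \Lambda$, so $\red X_w$ contains $M(U_E)$. By Lemma \ref{leading}, $M$
has kernel $U_D$ and image $U_C$. Since $D \neq E$, we have $M(U_E)=U_C$, and
comparing dimensions gives $\red X_w=U_C$.
\end{proof}

\begin{claim}
If $w$ and $w'$ are hyperbolic with distinct attracting ends, then
$X_w \cap X_{w'}=0$.
\end{claim}

The line joining the two ends contains a translate of $o$. After conjugating
$w$ and $w'$ by the same element, we may assume that it contains $o$. The rays
from $o$ to the two ends then have distinct second vertices, and the claim
follows from Lemma \ref{attracting}, (\ref{transverse}), and (\ref{reduction}).

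Now choose a generator $w_E$ for each cyclic centralizer $E$ of $\Gamma^+$, so
that $w_{\gamma E \gamma^{-1}}=\gamma w_E \gamma^{-1}$. We may do so because $E$
is abelian and is its own normalizer. Assign to $E$ the two subspaces $X_{w_E}$
and $X_{w_E^{-1}}$. Each has dimension $2m$, and the assignment satisfies (P1).
By Lemma \ref{centralizers}, the attracting ends of the elements $w_E^{\pm 1}$
are pairwise distinct as $E$ and the sign vary. So the claim shows both that the
two subspaces are complementary and that (P2) holds.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
For an admissible group $\Gamma$, put $\Gamma_0=\Gamma$ and
$\Gamma_{h+1}=\Gamma_h^+$. We first recall why this agrees with our earlier
notation when $\Gamma=F$; compare \cite{baumslag,mr}. Every $\Gamma_h$ is
admissible by Theorem \ref{tool}, so roots in $\Gamma_h$ are unique when they
exist. Every element of $\Gamma_h$ has roots of all orders in $\Gamma_{h+1}$, and
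these roots generate $\Gamma_{h+1}$. So $\bigcup \Gamma_h$ is a $\Q$--group. A
homomorphism from $\Z$ to a $\Q$--group extends uniquely to $\Q$, and hence a
homomorphism from $\Gamma_h$ to a $\Q$--group extends uniquely to
$\Gamma_{h+1}$. When $\Gamma=F$, the union therefore has the universal property
of $F^{\Q}$, and $\Gamma_h$ is its $h$th stage.

Embed $F$ in $\mathrm{SU}(2)$. A generator of a centralizer has infinite order,
and so has exactly two eigenlines. Label them $+$ and $-$ for one centralizer in
each conjugacy class, and transport the labels by conjugation. This is well
defined, by malnormality, and gives (P1). Two elements of $\mathrm{SU}(2)$ with
a common eigenline commute, which gives (P2). So $F$ has a polarized complex
representation of degree two.

Suppose that $F_h$ has a polarized complex representation of degree $2^{h+1}$.
By Theorem \ref{tool}, $F_{h+1}$ has a polarized representation of degree
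$2^{h+2}$ over $\C((t^{-1}))$. This field has characteristic zero and the
cardinality of the continuum, and so it embeds in $\C$. Extension of scalars
preserves polarizations, which completes the induction.
\end{proof}

Some increase in degree is necessary, as $F_1$ has no faithful representation of
degree two over any field. (Lubotzky and Shusterman \cite{ls} construct a
parafree group with this property, using other equations.) Two square roots are
enough to see this.

Let $a$ and $b$ belong to a basis of $F$, and let $g \mapsto g'$ be the
automorphism of $\langle a,b \rangle$ that inverts both of them. Put
\[ \mu(g)=g\,(g^{-1}g')^{1/2} \in F_1. \]
For $g=ab$ and $g=ab^{-1}$, the words under the radical are
$b^{-1}a^{-2}b^{-1}$ and $ba^{-2}b$. These generate nonconjugate centralizers of
$F$. The quotient of $F_1$ by the normal closure of $F$ is a free product of
copies of $\Q/\Z$, and $\mu(ab)$ and $\mu(ab^{-1})$ map to nontrivial elements of
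different factors. So they do not commute. Since $F_1$ is admissible, their
squares do not commute either.

Suppose that $\rho \co F_1 \to \GL_2(k)$ is faithful, with $k$ algebraically
closed. As $F_1$ has trivial center, no nontrivial element maps to a scalar.
Rescale $\rho(a)$ and $\rho(b)$ to matrices $X$ and $Y$ of determinant one, and
consider the classical matrix $J=XY-YX \neq 0$. The Cayley--Hamilton theorem
gives
\[ JX=X^{-1}J \ \ \mbox{and}\ \ JY=Y^{-1}J. \]
If $J$ were singular, its kernel would be a line invariant under $X$ and $Y$,
and $\langle a,b \rangle$ would be solvable. So $J$ is invertible. It is not
scalar, as $X^2 \neq I$, and $J^2$ is scalar, as $\tr J=0$.

Let $g$ be $ab$ or $ab^{-1}$, and let $G$ be the same word in $X$ and $Y$. The word
$g'$ then evaluates to $G'=JGJ^{-1}$. Rescale the image of $(g^{-1}g')^{1/2}$ to a
matrix $R$ of determinant one. Then $R^2=\pm G^{-1}G'$ is not scalar, and
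$(\tr R)R=I+R^2$. It follows that $\rho(\mu(g))$ is a multiple of $G \pm G'$.
Conjugation by $J$ exchanges $G$ and $G'$, so $\rho(\mu(g))^2$ commutes with
$J$. But the centralizer of a nonscalar $2 \times 2$ matrix is commutative. So
$\mu(ab)^2$ and $\mu(ab^{-1})^2$ commute, a contradiction.

\section{Unitary Representations}

The proof of Theorem \ref{tool} treats $t$ as infinitely large, but its
conclusion is unaffected by an embedding of fields that makes $t$ small. Call a
polarization of a unitary representation \textit{orthogonal} if $V_C^+$ is
orthogonal to $V_C^-$ for every $C$.

\begin{thm}\label{unitary}
If a countable admissible group $\Gamma$ has an orthogonally polarized
representation into $\mathrm{U}(n)$, then $\Gamma^+$ has one into
$\mathrm{U}(2n)$. In particular, $F_h$ embeds in $\mathrm{U}(2^{h+1})$.
\end{thm}

\begin{proof}
Let $\rho$ be the given representation. For each cyclic
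$C=\langle c \rangle \in \mathcal{C}$, write $\rho(c)=\exp(iH)$, where $H$ is
Hermitian and is a polynomial in $\rho(c)$. In the construction of section 2, we
may take
\[ r(c^q)=\exp(iqH) \ \ \mbox{and}\ \ z(c^q)=e^{2\pi i q}, \qquad q \in \Q. \]
Let $K \subset \C$ be a countable algebraically closed field containing the
entries of $\rho(\Gamma)$, of the projections $P^{\pm}$, and of the matrices
$r(c^q)$. Carry out the construction over $K$. The subspaces $X_w$ are countable
in number, and so they are defined over a countable field $L_0$ between $K(t)$
and $K((t^{-1}))$.

Pick a real number $\tau \in (-1,1)$ outside $K$. It is transcendental over $K$,
so there is an embedding $\sigma \co L_0 \to \C$ that fixes $K$ and sends $t$ to
$\tau$. Applying $\sigma$ gives a polarized complex representation
$\phi^{\sigma}$ of $\Gamma^+$.

Give $\C^2$ the positive definite Hermitian form with Gram matrix
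$\left( \begin{smallmatrix} 1 & \tau \\ \tau & 1 \end{smallmatrix} \right)$. The
orthogonal projections onto the two coordinate axes are
\[ \Pi_1=\begin{pmatrix} 1 & \tau \\ 0 & 0 \end{pmatrix}
   \ \ \mbox{and}\ \
   \Pi_2=\begin{pmatrix} 0 & 0 \\ \tau & 1 \end{pmatrix}. \]
At $t=\tau$ we have $A(\zeta)=I+(\zeta-1)\Pi_1$ and $B(\zeta)=I+(\zeta-1)\Pi_2$,
and these are unitary when $|\zeta|=1$. The matrices $r(c^q)$ are unitary, and
$P^{\pm}$ are complementary orthogonal projections. So (\ref{definition}) shows
that $\phi^{\sigma}$ preserves the product form on $\C^n \otimes \C^2$.

By Lemma \ref{attracting}, the eigenvalues of $\phi(w)$ on $X_w$ have absolute
value greater than one in the algebraic closure of $K((t^{-1}))$, and those on
$X_{w^{-1}}$ have absolute value less than one. The characteristic polynomials
of $\phi(w)$ on these subspaces are therefore coprime in $L_0[x]$, and they remain
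coprime after applying $\sigma$. Invariant subspaces on which a unitary operator
has disjoint spectra are orthogonal. So the new polarization is orthogonal.

The last assertion follows by induction, as the polarization of $F$ used in
section 3 is orthogonal.
\end{proof}

\section{Other Groups}

Theorem \ref{tool} applies as soon as a single polarized representation is
available. For example, a torsion-free discrete subgroup $\Gamma$ of
$\mathrm{SL}_2(\C)$ without parabolics is admissible, and is polarized by the
attracting and repelling lines of its elements. So $\Gamma_h$ is linear of degree
$2^{h+1}$ when $\Gamma$ is the fundamental group of a closed orientable
hyperbolic manifold of dimension two or three. More generally, we have

\begin{thm}\label{anosov}
Let $\Gamma$ be a nonelementary torsion-free hyperbolic group that admits an
Anosov representation. There is an $N$ such that, for every $h$, the group
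$\Gamma_h$ has a faithful complex representation of degree $2^hN$.
\end{thm}

This includes all torsion-free uniform lattices in the isometry groups of rank
one symmetric spaces of noncompact type. The closest earlier result is that of
Tholozan and Tsouvalas \cite{tt}, who prove that the double of such a group
$\Gamma$ along a maximal cyclic subgroup is linear. The only property of Anosov
representations that we need is the following, from section 4 of \cite{gw}.

\begin{thm1}[Guichard--Wienhard]
If $\Gamma$ admits an Anosov representation, then there are a homomorphism
$\Gamma \to \mathrm{PGL}_n(\R)$ and an equivariant assignment, to each
$\eta \in \partial\Gamma$, of a line $\xi(\eta)$ and a hyperplane $\xi^*(\eta)$ in
$\R^n$, such that $\xi(\eta) \subset \xi^*(\eta')$ if and only if $\eta=\eta'$.
\end{thm1}

\begin{proof}[Proof of Theorem \ref{anosov}]
Centralizers in a torsion-free hyperbolic group are cyclic and malnormal, so
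$\Gamma$ is admissible. It acts by conjugation on the space of complex
$n \times n$ matrices, preserving the quadratic form $\tr(X^2)$. Hence it acts by
automorphisms on the Clifford algebra $V$ of this form, which has dimension
$N=2^{n^2}$. We write the Clifford product with a dot.

For $\eta \in \partial\Gamma$, let $e_{\eta}$ be a matrix with image $\xi(\eta)$ and
kernel $\xi^*(\eta)$. It is unique up to scale, so the subspace
$V_{\eta}=e_{\eta} \cdot V$ depends equivariantly on $\eta$. For $\eta \neq \eta'$ we
have
\[ e_{\eta} \cdot e_{\eta}=0 \ \ \mbox{and}\ \
   e_{\eta} \cdot e_{\eta'}+e_{\eta'} \cdot e_{\eta}
   =2\tr(e_{\eta}e_{\eta'}) \neq 0. \]
The second relation gives $V=V_{\eta}+V_{\eta'}$. An element of
$V_{\eta} \cap V_{\eta'}$ is annihilated on the left by both $e_{\eta}$ and
$e_{\eta'}$, and hence by a nonzero scalar. So the subspaces $V_{\eta}$ are
pairwise complementary. As there are at least three of them, each has dimension
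$N/2$.

Every nontrivial element of $\Gamma$ moves a point of $\partial\Gamma$, and so
$\Gamma$ acts faithfully on $V$. Choose generators of the centralizers
equivariantly, and assign to each centralizer the subspaces $V_{\eta}$ at the
attracting and repelling points of its generator. This is a polarization, and
the induction of section 3 finishes the proof.
\end{proof}

\end{document}
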